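\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The parabolic Anderson model in a dynamic random environment:
sharp conditions and optimal rate\\ for space-time ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_0(\kappa)$ be the quenched Lyapunov exponent of the equation
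$\partial u/\partial t=\kappa\Delta u+\xi u$ on $\Z^d$, where $\xi$ is a stationary and ergodic
space-time random field. Erhard, den Hollander and Maillard proved that
$\lambda_0(\kappa)\to\E(\xi(0,0))$ as $\kappa\to\infty$ when $\xi$ is G\"artner-hyper-mixing, a
multiscale condition that includes finiteness of all exponential moments.

We find the exact requirement on the scale of power laws. The convergence holds for all fields with
mixing exponent $a$ and tail exponent $q$ if and only if $d/a+(3d+2)/(2q)<1$. In this whole range,
and in every dimension, we also find the optimal exponent of the rate of convergence. In particular,
the convergence can fail for a bounded mixing field, which answers a question of G\"artner, den
Hollander and Maillard in the negative. The proof compares $\lambda_0(\kappa)$ with a last-passage
problem with quadratic cost. The same comparison gives the convergence under a weakened form of
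G\"artner-mixing, without exponential moments.
\end{abstract}

\section{Introduction and main theorems}

For a large diffusion constant, the solution of the parabolic Anderson equation should feel only the
average of the environment. Erhard, den Hollander and Maillard \cite{EdHM15} confirmed this for the
\emph{quenched Lyapunov exponent} under strong assumptions. Our aim is to determine how much mixing
and integrability are really needed, and how fast the averaging takes place.

The model and the earlier results are described in Section~\ref{S1.1}. The theorems are stated in
Section~\ref{S1.2}, the mixing conditions are spelled out in Section~\ref{S1.3}, and
Section~\ref{S1.4} comments on the results and on the method.

\subsection{Parabolic Anderson model}\label{S1.1}

With $\Delta f(x)=\sum_{x'\sim x}[f(x')-f(x)]$ and $\kappa>0$, consider
\begin{equation}\label{pA}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\xi(x,t)u(x,t),\qquad u(\cdot,0)=\delta_0,
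\qquad x\in\Z^d,\ t\ge0.
\end{equation}
The environment $\xi$ is a real-valued random field on $\Z^d\times\R$ with law $\PP$. Our standing
assumptions are:
\begin{equation}\label{staterg}
\begin{aligned}
&\blacktriangleright\quad \PP\text{ is invariant and ergodic under space shifts and time shifts;}\\
&\blacktriangleright\quad t\mapsto\xi(x,t)\text{ is c\`adl\`ag, and }\xi(0,0)\text{ is integrable, with mean }\rho.
\end{aligned}
\end{equation}
Let $X$ be the random walk with generator $\kappa\Delta$, started from $0$ under $P_0$. For a
potential $V$ put
\[
Z_t(V)=E_0\Big(\exp\Big\{\int_0^tV(X(s),s)\,ds\Big\}\one\{X(t)=0\}\Big).
\]
The Feynman-Kac formula and time reversal give $u(0,t)=Z_t(\xi)$. The function
$t\mapsto\E\log Z_t(\xi)$ is superadditive, and by Jensen's inequality it is at least
$\rho t+\log P_0(X(t)=0)$. Hence
\begin{equation}\label{lyap}
\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\,\E\log Z_t(\xi)=\sup_{t>0}\frac1t\,\E\log Z_t(\xi)\in[\rho,\infty].
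\end{equation}
When finite, this is also the almost sure limit of $\frac1t\log u(0,t)$ \cite[Theorem 1.1]{GdHM}.
We are interested in the property
\begin{equation}\label{limit}
\lim_{\kappa\to\infty}\lambda_0(\kappa)=\rho,
\end{equation}
called \emph{space-time ergodicity} in \cite{EdHM15}. The following is known.
\begin{itemize}
\item[(1)] G\"artner, den Hollander and Maillard \cite{GdHM} proved \eqref{limit} for independent
random walks, the symmetric exclusion process and the symmetric voter model, in the weakly catalytic
regime. In \cite[Section 1.5]{GdHM} they asked for a proof for every stationary and ergodic $\xi$
with finite $\lambda_0$.
\item[(2)] Erhard, den Hollander and Maillard \cite{EdHM15}, building on \cite{EdHM14}, proved
\eqref{limit} for G\"artner-hyper-mixing $\xi$, without a rate. They left open whether their
condition holds for classical systems such as the contact process and the stochastic Ising model.
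We know of no later improvement for general $\xi$.
\end{itemize}

\subsection{Main theorems and examples}\label{S1.2}

For $a,q\in(0,\infty]$, let $\cC(a,q)$ be the class of fields that are \emph{$a$-mixing} and have
\emph{$q$-tails} (Definition~\ref{def:mix}). Roughly, cubes of size $r$ at distance $r$ decorrelate
like $r^{-a}$, and $\PP(|\xi(0,0)|>h)=O(h^{-q})$. Put
\begin{equation}\label{Theta}
\theta_*(a,q)=\frac{1-\frac da-\frac{3d+2}{2q}}{(d+2)\big(\frac1a+\frac1{2q}\big)},\qquad
\Theta(a,q)=\min\Big\{\theta_*(a,q),\,1,\,\frac d2\Big\},
\end{equation}
with $\theta_*(\infty,\infty)=\infty$. Thus $\Theta(a,q)>0$ if and only if
\begin{equation}\label{cond}
\frac da+\frac{3d+2}{2q}<1.
\end{equation}

\begin{theorem}\label{th:upper}
Assume \eqref{cond}.\\
{\rm(i)} If $\xi$ is $a$-mixing and $\xi^+$ has $q$-tails, then \eqref{limit} holds.\\
{\rm(ii)} If $\xi\in\cC(a,q)$, then $0\le\lambda_0(\kappa)-\rho\le\kappa^{-\Theta(a,q)+o(1)}$ as
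$\kappa\to\infty$.
\end{theorem}

\begin{theorem}\label{th:lower}
For all $a,q\in(0,\infty]$ there are $\xi\in\cC(a,q)$ and $c>0$ such that
\[
\lambda_0(\kappa)-\rho\ge c\,\kappa^{-\max\{\Theta(a,q),0\}}\qquad\text{for all large }\kappa.
\]
If $q=\infty$, then $\xi$ can be taken bounded.
\end{theorem}

So \eqref{limit} holds throughout $\cC(a,q)$ \emph{if and only if} \eqref{cond} holds, and the
exponent $\Theta(a,q)$ cannot be improved. The third theorem stays within the multiscale framework of
\cite{EdHM15} and weakens its hypotheses (see Definition~\ref{def:block}).

\begin{theorem}\label{th:block}
If $\xi$ is block-mixing at every level $\delta>\rho$ and $\xi^+$ is block-mixing at some level, then
\eqref{limit} holds.
\end{theorem}

\begin{example}\label{ex}
(e1) A field with a finite range of dependence is $\infty$-mixing. For such a field, \eqref{limit}
holds as soon as $\xi^+(0,0)$ has a moment of order larger than $(3d+2)/2$.

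\noindent
(e2) Let $\xi$ be a translation-invariant attractive spin system with finite range, in its upper
invariant measure. Suppose that the density of the system started from all ones converges faster than
any power of time. Then $\xi\in\cC(\infty,\infty)$. To see this, use the graphical construction to
restart the system from all ones at time $-cr$, with $c$ small. The restarted system dominates $\xi$,
and a discrepancy survives for a unit of time with probability bounded from below. So the two systems
agree on $\{0\}\times[0,1]$, except with a probability that decays faster than any power of $r$. Up to
an exponentially small error, the restarted system on this set is determined by the Poisson marks
within distance $r/3$. A union bound gives \eqref{mix} below.

This covers the contact process in its entire supercritical phase (by duality and
\cite[Theorem I.2.30]{L99}) and the ferromagnetic stochastic Ising model at high temperature
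\cite[Theorem I.4.1]{L85}. For both, $\lambda_0(\kappa)-\rho\le\kappa^{-\min\{1,d/2\}+o(1)}$.
\end{example}

\subsection{Definitions}\label{S1.3}

Distances in space-time are measured in the supremum norm. An \emph{$r$-cube} is the intersection of
$\Z^d\times\R$ with a translate of $[0,r)^{d+1}$. Integrals and volumes in $\Z^d\times\R$ refer to
counting measure times Lebesgue measure.

\begin{definition}\label{def:mix}
{\bf[Polynomial mixing and tails]}
The field $\xi$ is \emph{$a$-mixing} when there is a $K$ with the following property. Let $r\ge1$ and
$N\in\N$, and let $D,D'\subset\Z^d\times\R$ be at distance at least $r$, each covered by $N$
$r$-cubes. Then
\begin{equation}\label{mix}
|\PP(\mathcal A\cap\mathcal A')-\PP(\mathcal A)\PP(\mathcal A')|\le KNr^{-a}
\qquad\forall\,\mathcal A\in\sigma(\xi|_D),\ \mathcal A'\in\sigma(\xi|_{D'}).
\end{equation}
It has \emph{$q$-tails} when $\PP(|\xi(0,0)|>h)=O(h^{-q})$ as $h\to\infty$. An infinite exponent means
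that the property holds for every finite exponent.
\end{definition}

Because of the factor $N$, \eqref{mix} is weaker than strong mixing at rate $r^{-a}$ between arbitrary
sets. For every $a>0$ it implies ergodicity under space shifts and under time shifts.

\begin{definition}\label{def:block}
{\bf[Block-mixing]}
For an integer $A\ge2$ and $R\in\N$, the \emph{$R$-blocks} are the cubes $A^R(z+[0,1)^{d+1})$ with
index $z\in\Z^d\times\N_0$. A field $\zeta$ is \emph{block-mixing at level $\delta$} when, for some $A$
and some $K\in\N$, the blocks can be given random labels \emph{good} and \emph{bad} such that:
\begin{itemize}
\item[(b1)] at each time in a good block, the spatial average of $\zeta$ over the block is at most $\delta$;
\item[(b2)] the probability that a given $R$-block is bad tends to $0$ as $R\to\infty$, uniformly in $z$;
\item[(b3)] for any $N$ distinct $(R+1)$-blocks with indices congruent modulo $K$, the probability that
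each of them is good and contains a bad $R$-block is at most $(KA^{-4d(d+1)R})^N$.
\end{itemize}
\end{definition}

\subsection{Discussion}\label{S1.4}

{\bf 1.} For bounded fields \eqref{cond} reads $a>d$, and $\theta_*=(a-d)/(d+2)$.
Theorem~\ref{th:lower} with $(a,q)=(d,\infty)$ gives a bounded mixing field for which \eqref{limit}
fails. So the statement asked for in \cite{GdHM} is false in every dimension. At the other end, the
field constructed for $(a,q)=(\infty,(3d+2)/2)$ has a finite range of dependence.

\medskip\noindent
{\bf 2.} The threshold has a simple heuristic explanation. In $\cC(a,q)$, cubes of side $L$ on which
$\xi\approx H$ may fill a fraction $f=\min\{L^{-a},H^{-q}\}$ of space-time. If $\kappa$ is a small
multiple of $HL^2$, then the walk gains about $HL$ by staying inside such a cube. This pays for a
journey of length $\sqrt{HL\kappa T}$ in time $T$. Choosing $T$ so that the next cube is within reach,
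we get the growth rate $(H^{(3d+2)/2}L^df)^{2/(d+2)}$. Energy-entropy balances of this type are
familiar from heavy-tailed polymers \cite{DZ,BT}. Rare obstacles on all scales were used by Ziliotto
\cite{Z} to obstruct homogenization.

\medskip\noindent
{\bf 3.} Definition~\ref{def:block} is modeled on \cite{EdHM15}. With the labels used there, condition
(a1) of G\"artner-hyper-mixing gives (b1) and (b3) for $\xi$ and for
$\xi^+\le K+\xi\one\{\xi\ge K\}$. The rarity of large bad blocks, (b2), is asserted in
\cite[Section 3.1]{EdHM15}; we make it an explicit hypothesis. Granted (b2), Theorem~\ref{th:block}
contains the main theorem of \cite{EdHM15}. It drops the exponential moments and the uniformity in the
size and shape of the blocks, and it lowers the exponent $4d(2d+1)(d+1)$ to $4d(d+1)$. We do not claim
that the latter is optimal. For conservative systems, such as the zero-range process treated in
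\cite{EdHM15}, Theorem~\ref{th:block} rather than Theorem~\ref{th:upper} is the relevant statement.

\medskip\noindent
{\bf 4.} The proof of Theorem~\ref{th:upper} has three ingredients.
\begin{itemize}
\item[(I)] We bound $\lambda_0(\kappa)$ by last-passage constants. The tool is the method of exponential
weights (see Davies \cite{Da}), with the last-passage value function as the weight. It replaces the
rearrangement inequalities of \cite{EdHM15}. The use of Neumann boxes is taken from
\cite[Appendix B]{EdHM15}.
\item[(II)] We bound these constants by a renormalization in which a bad box forces two separated bad
sub-boxes, as in \cite{BHT}, or a single very bad one. The quadratic cost lowers the entropy exponent
of the second case from $d+1$ to $1+d/2$.
\item[(III)] We control averages of $\xi$ by an inequality of Fuk-Nagaev type \cite{FN}. For mixing
sequences such inequalities are due to Rio \cite{Rio}.
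\end{itemize}

Section~\ref{S2} states one proposition for each ingredient and deduces Theorem~\ref{th:upper}.
Sections~\ref{S3}--\ref{S5} prove the propositions. Sections~\ref{S6} and \ref{S7} prove
Theorems~\ref{th:lower} and \ref{th:block}.

\section{Three key propositions and proof of Theorem~\ref{th:upper}}\label{S2}

From now on $\kappa\ge1$. Constants $c,C\in(0,\infty)$ may depend on $d$, on the law of $\xi$ and on
fixed exponents, but not on $\kappa$ or on the scales. We write $|\cdot|$ for the Euclidean norm, and
\[
p=1+\tfrac d2,\qquad \cL(b)=\min\{|b|^2/\kappa,\,|b|\},\qquad v(h)=\sqrt{h\max\{h,\kappa\}}.
\]
A field $W\ge0$ on $\Z^d\times\R$ is extended to $\R^d\times\R$ by multilinear interpolation in space.
Define
\begin{equation}\label{G}
G_t(W)=\sup_\gamma\int_0^t\big[W(\gamma(s),s)-\cL(\dot\gamma(s))\big]\,ds,\qquad
\Gamma(W)=\lim_{t\to\infty}\frac1t\,\E G_t(W),
\end{equation}
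where $\gamma$ runs over the Lipschitz paths in $\R^d$ with $\gamma(0)=\gamma(t)=0$. We only use $\Gamma$
for fields whose law is periodic in time. Then $\E G_t(W)$ is non-negative, non-decreasing, and
superadditive along multiples of the period. So the limit exists in $[0,\infty]$ and equals the
supremum over these multiples. If $\omega_i>0$ and $\sum_i\omega_i\le1$, then
$G_t(\sum_iW_i)\le\sum_i\omega_iG_t(W_i/\omega_i)$. For fields with a common period and a constant
$\delta\ge0$, it follows that
\begin{equation}\label{convex}
W\le\delta+\sum_{i\ge0}W_i\quad\Longrightarrow\quad
\Gamma(W)\le\delta+\sup_{i\ge0}\Gamma\big(2(i+1)^2W_i\big).
\end{equation}

For $j\in\N_0$ put $L_j=2^j$ and $\tau_j=L_j^2/\kappa$. A \emph{$j$-cell} is a set $Q\times I$ with
$Q=L_j(x+[0,1)^d)\cap\Z^d$ and $I=\tau_j[m,m+1)$, where $x\in\Z^d$ and $m\in\Z$. Let $\xi_j(z)$ be the
average of $\xi$ over the $j$-cell containing $z$. For $j\ge1$, let $Y_j(z)$ be the maximum of
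$|\xi_{j-1}|$ over that cell. Let $Y_0(z)$ be the larger of $|\xi(z)|$ and the average of $|\xi|$ over
the $0$-cell containing $z$. Finally, put
\[
w_j(y)=\min\{y,\tau_jy^2\},\qquad \pi_j(y)=\sup_z\PP(Y_j(z)>y),\qquad
n_j(r)=\Big(1\vee\frac{L_j}r\Big)^d\Big(1\vee\frac{\tau_j}r\Big).
\]
Note that $w_j(My)\le M^2w_j(y)$ and $v(Mh)\le Mv(h)$ for $M\ge1$.

\begin{proposition}\label{p:compare}
There is a $C_0=C_0(d)\ge1$ such that, for all $J\in\N$,
\[
\lambda_0(\kappa)\le\frac1{\tau_J}+\max_{0\le j\le J}\Gamma\big(C_0J^2w_j(Y_j)\big).
\]
\end{proposition}

\begin{proposition}\label{p:lpp}
Let $\xi$ be $a$-mixing with $1\le a<\infty$, and let $p'>p$. For all $j\in\N_0$, $y>0$, $h\ge1/\kappa$
and $T\ge\max\{1,\tau_j,L_j/v(h)\}$,
\[
\Gamma\big(h\one\{Y_j>y\}\big)^{p'}\le C\,h^{p'}v(h)^d\big[(T/L_j)^d\pi_j(y)+T^{-a}\big].
\]
\end{proposition}

With $0<\theta\le\min\{1,d/2\}$ we associate the exponents
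\begin{equation}\label{nuk}
\nu=d+2\theta p,\qquad k=d+1+\nu/2.
\end{equation}
By \eqref{Theta}, $\nu/a+k/q<1$ when $\theta<\theta_*(a,q)$, and $\nu/a+k/q=1$ when
$\theta=\theta_*(a,q)$. We also record that
\begin{equation}\label{scales}
\tau_j\le\kappa^\theta\quad\Longrightarrow\quad L_j\le\kappa\quad\text{and}\quad
\tau_j/L_j=\sqrt{\tau_j/\kappa}\le\kappa^{-(1-\theta)/2}\le1.
\end{equation}

\begin{proposition}\label{p:tail}
Let $0<\theta\le\min\{1,d/2\}$, and let $a,q<\infty$ satisfy $\nu/a+k/q=1$. Suppose that $\xi$ is
$a$-mixing, $\rho=0$ and $\E|\xi(0,0)|^q<\infty$. Fix $\eps>0$. If $\kappa$ is large enough,
$\tau_j\le\kappa^\theta$ and $\tau_jy^2\ge\kappa^{-\theta+2\eps}$, then
\[
\pi_j(y)\le C\kappa^\eps\,n_j(r)\big[r^{-a}+(n_j(r)y)^{-q}\big]\qquad\forall\,r\ge1.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
The bound $\lambda_0\ge\rho$ is in \eqref{lyap}. Part (i) follows by applying (ii) to $\xi\vee(-K)\ge\xi$
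and letting $K\to\infty$. We prove (ii) in four steps.

\medskip\noindent
{\bf 1.} Assume without loss of generality that $\rho=0$, and fix $0<\theta<\Theta(a,q)$. After
decreasing $q$ and then $a$, we may assume that both are finite, that $\E|\xi(0,0)|^q<\infty$ and that
$\nu/a+k/q=1$. In particular $a>\nu>1$. Fix $0<\eps<\theta p/5$, and let $\kappa$ be large.

Let $J$ be the largest integer with $\tau_J\le\kappa^\theta$. Then $1\le J\le\log_2\kappa$ and
$1/\tau_J\le4\kappa^{-\theta}$. Fix $j\le J$ and drop it from the notation. Define $y_0$ by
$w(y_0)=\kappa^{-\theta+2\eps}$, and put $y_i=2^iy_0$. Since
$w(Y)\le w(y_0)+\sum_{i\ge0}4w(y_i)\one\{Y>y_i\}$, \eqref{convex} gives
\begin{equation}\label{levels}
\Gamma\big(C_0J^2w(Y)\big)\le C_0J^2\kappa^{-\theta+2\eps}+\sup_{i\ge0}\Gamma\big(h_i\one\{Y>y_i\}\big),
\qquad h_i=8C_0J^2(i+1)^2w(y_i).
\end{equation}
Fix $i$ as well, and write $y=y_i$ and $h=h_i$. Both $h$ and $\tau y^2$ are at least
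$\kappa^{-\theta+2\eps}$.

\medskip\noindent
{\bf 2.} We first bound the prefactor in Proposition~\ref{p:lpp}. Put $x=\tau y$. Then
$w(y)=y(1\wedge x)$, and $w(y)/\kappa\le x$ because $\tau\ge1/\kappa$. Since $\nu/2\le d+1$, we get
\begin{align*}
w(y)^p\,v(w(y))^d&\le\kappa^{d/2}y^{d+1}(1\wedge x)^{d+1}(1\vee x)^{d/2}\\
&\le\kappa^{d/2}y^{d+1}x^{\nu/2}(1\vee x)^{-\theta p}
=\kappa^{-\theta p}y^kL^\nu(1\vee x)^{-\theta p}.
\end{align*}
Moreover $2^i\le\kappa y\le\kappa^2x$, so that
$(h/w(y))^{p+\eps+d}w(y)^\eps\le C(\kappa y)^{2\eps}\le C\kappa^{4\eps}x^{2\eps}$. Therefore
\begin{equation}\label{pref}
h^{p+\eps}v(h)^d\le C\kappa^{-\theta p+4\eps}\,y^kL^\nu.
\end{equation}

\medskip\noindent
{\bf 3.} Next we choose $r$ and $T$. The function $n(\cdot)$ is continuous and non-increasing, and
$n(1)y\ge Ly=\sqrt{\kappa\tau y^2}\ge1$. So there is an $r\ge1$ with $r^a=(n(r)y)^q$. Write $n=n(r)$.
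Since $ak/q=a-\nu$, we have $y^kL^\nu=r^a(L/r)^\nu n^{-k}$. Put
\[
T=\max\{r,\,L\kappa^{-(1-\theta)/2}\}.
\]
This choice is allowed in Proposition~\ref{p:lpp}, by \eqref{scales} and because
$v(h)\ge\kappa^{(1-\theta)/2}$. Proposition~\ref{p:tail} gives $\pi(y)\le C\kappa^\eps nr^{-a}$. As
$T\ge r$ and $n(T/L)^d\ge1$, we obtain
\begin{equation}\label{bracket}
(T/L)^d\pi(y)+T^{-a}\le C\kappa^\eps r^{-a}n(T/L)^d=C\kappa^\eps y^{-k}L^{-\nu}\,\Xi,
\qquad \Xi=(L/r)^\nu n^{1-k}(T/L)^d.
\end{equation}

We claim that $\Xi\le1$. If $r\ge L$, then $n=1$ and $T=r$, so $\Xi=(L/r)^{\nu-d}\le1$. If $r<L$, then
$T\le L$ and $n\ge(L/r)^d$, so
\[
\Xi\le(L/r)^{\nu-d^2-d\nu/2}(T/L)^d.
\]
For $d\ge2$ the first exponent is negative. For $d=1$ it equals $(3\theta-1)/2\le1/4$, while
$T/L\le\max\{r/L,\kappa^{-1/4}\}\le(r/L)^{1/4}$ because $L/r\le\kappa$. This proves the claim.

\medskip\noindent
{\bf 4.} By Proposition~\ref{p:lpp} with $p'=p+\eps$, together with \eqref{pref} and \eqref{bracket}, the
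supremum in \eqref{levels} is at most $C\kappa^{-(\theta p-5\eps)/(p+\eps)}$, uniformly in $j\le J$.
Proposition~\ref{p:compare} now yields
\[
\lambda_0(\kappa)\le4\kappa^{-\theta}+C(\log\kappa)^2\kappa^{-\theta+2\eps}+C\kappa^{-(\theta p-5\eps)/(p+\eps)}.
\]
Since $\eps$ can be taken arbitrarily small and $\theta$ arbitrarily close to the original value of
$\Theta(a,q)$, part (ii) follows.
\end{proof}

\section{Proof of Proposition~\ref{p:compare}}\label{S3}

The proposition rests on two deterministic lemmas, which are stated and applied in Section~\ref{S3.1}
and proved in Section~\ref{S3.2}.

\subsection{Proof of Proposition~\ref{p:compare} subject to two lemmas}\label{S3.1}

Let $\cE(f)$ be the sum of $[f(x)-f(x')]^2$ over the edges $\{x,x'\}$ of $\Z^d$, and $\cE_Q(f)$ the sum
over the edges inside $Q$. For a partition of $\Z^d$ into cubes, $\sum_Q\cE_Q\le\cE$.

\begin{lemma}\label{l:poincare}
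Let $Q\subset\Z^d$ be a cube of side $L$. If $\sum_QU=0$ and $|U|\le y$, then, for all $f$,
\[
\sum_QUf^2\le\kappa\,\cE_Q(f)+\min\{y,L^2y^2/\kappa\}\sum_Qf^2.
\]
\end{lemma}

\begin{lemma}\label{l:weight}
Let $V$ and $W\ge0$ be measurable and locally bounded on $\Z^d\times\R$. Let $\chi$ be locally Lipschitz
in time, with $|\chi|\le K$. Suppose that at almost every time $s$, for all finitely supported $f$ and
all $x\sim x'$,
\begin{equation}\label{form}
\sum_{\Z^d}(V+\partial_s\chi-W)f^2\le\kappa\,\cE(f),\qquad
\kappa\,[\chi(x)-\chi(x')]^2\le W(x)+W(x').
\end{equation}
Then $\log Z_t(V)\le C+G_t(CW)$ for all $t>0$, with $C=C(d,K)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
Put $\xi_{-1}=\xi$, $N=J+2$ and $V_j=N(\xi_{j-1}-\xi_j)$. By H\"older's inequality,
\begin{equation}\label{holder}
\log Z_t(\xi)\le\frac1N\Big[\log Z_t(N\xi_J)+\sum_{j=0}^J\log Z_t(V_j)\Big].
\end{equation}
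We have $\xi_J\le Y_J\le1/\tau_J+w_J(Y_J)$. So Lemma~\ref{l:weight} with $\chi=0$ gives
\[
\log Z_t(N\xi_J)\le Nt/\tau_J+C+G_t\big(CNw_J(Y_J)\big).
\]
We will check \eqref{form} for $V=V_j$ and $W=CN^2w_j(Y_j)$, with a function $\chi$ bounded by a constant
that depends only on $d$. The proposition then follows from \eqref{holder} by taking expectations,
dividing by $t$ and letting $t\to\infty$.

Consider a $j$-cell $Q\times I$. Let $m(s)$ be the average of $V_j(\cdot,s)$ over $Q$, so that
$\int_Im=0$. Let $y(s)=\max_Q|V_j(\cdot,s)|$, and let $\bar y$ be the average of $y$ over $I$. On the cell,
both $y(s)$ and $\bar y$ are at most $2NY_j$. Call the cell \emph{calm} when $\tau_j\bar y\le1$. Let
$\psi_Q$ be the distance to $\Z^d\setminus Q$, normalized to have average $1$ on $Q$. It is bounded by $C$
and changes by at most $C/L_j$ along any edge of $\Z^d$. Define
\[
\chi(x,s)=-\psi_Q(x)\int_{\inf I}^sm(s')\,ds'\quad\text{on calm cells},\qquad\chi=0\quad\text{on the other cells}.
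\]
Then $|\chi|\le C$. Since $\chi$ vanishes at both ends of each $I$, it is locally Lipschitz in time.

A calm cell contributes at most $C\tau_j\bar y/L_j$ to the increment of $\chi$ along an edge that meets
$Q$, and $\kappa(\tau_j\bar y/L_j)^2=\tau_j\bar y^2=w_j(\bar y)$. This gives the second inequality in
\eqref{form}.

On a calm cell, $V_j+\partial_s\chi=V_j-\psi_Qm$ has sum zero over $Q$ and is bounded by $Cy(s)$, so
Lemma~\ref{l:poincare} applies to it. On any other cell,
\[
V_j\le y(s)\le w_j(y(s))+1/\tau_j\le w_j(y(s))+w_j(\bar y).
\]
Summing over $Q$, we get the first inequality in \eqref{form}.
\end{proof}

\subsection{Proof of Lemmas~\ref{l:poincare}--\ref{l:weight}}\label{S3.2}

\begin{proof}[Proof of Lemma~\ref{l:poincare}]
The bound with $y$ is trivial. Let $\bar f$ be the average of $f$ over $Q$, and $\|\cdot\|$ the norm of
$\ell^2(Q)$. The Poincar\'e inequality $\|f-\bar f\|^2\le L^2\cE_Q(f)$ gives
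\[
\sum_QUf^2=\sum_QU(f-\bar f)(f+\bar f)\le2yL\,\cE_Q(f)^{1/2}\|f\|
\le\kappa\,\cE_Q(f)+\frac{L^2y^2}\kappa\|f\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weight}]
Let $\Lambda\ni0$ be a finite box. Let $u$ solve \eqref{pA} in $\Lambda$ with potential $V$ and with $u=0$
outside $\Lambda$. Since $u(0,t)\uparrow Z_t(V)$ as $\Lambda\uparrow\Z^d$, it suffices to bound $u(0,t)$
uniformly in $\Lambda$.

\medskip\noindent
{\bf 1.} Let $W'$ equal $MW$ at the sites within distance $1$ of $\Lambda$ and $0$ at the other sites. The
constant $M$ is chosen below. For $z\in\R^d$ and $s\in[0,t]$, put
\[
\phi(z,s)=\sup_{\gamma\colon\gamma(s)=z}\Big\{\int_s^t\big[W'(\gamma(s'),s')-\cL(\dot\gamma(s'))\big]\,ds'-|\gamma(t)|\Big\},
\]
the supremum being over Lipschitz paths. Because $\cL(b)\le|b|$ and $W'$ is bounded on $[0,t]$, an
endpoint of a path can be moved by $z'$ in an arbitrarily short time at cost $|z'|+o(1)$. Hence $\phi$ is
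$1$-Lipschitz in $z$, and $\phi(0,0)\le G_t(MW)$. Because $W'\ge0$ and $\cL(b)\ge|b|-\kappa$, we also have
\[
0\le\phi(z,s)-\phi(z,s')\le(s'-s)(\kappa+\sup W'),\qquad s<s'.
\]
So $\phi$ is Lipschitz, and thus differentiable almost everywhere. Following a constant velocity $b$ for
a short time, we find that $\partial_s\phi+b\cdot\nabla\phi+W'-|b|^2/\kappa\le0$ for almost every $(z,s)$
and all $b$. Optimizing over $b$ gives
\begin{equation}\label{HJ}
\partial_s\phi+\tfrac\kappa4|\nabla\phi|^2+W'\le0\qquad\text{a.e.}
\end{equation}

\medskip\noindent
{\bf 2.} Let $\mu(dz)=2^{-d}e^{-\|z\|_1}dz$. For $\beta\in(0,1]$ and $x\in\Z^d$, put
$\Phi(x,s)=\beta\int\phi(x+z,s)\,\mu(dz)$. A shift by at most $1$ along an axis changes the density of
$\mu$ by at most a factor $e$. So Jensen's inequality gives
\[
g(x,s):=\max_{x'\sim x}[\Phi(x',s)-\Phi(x,s)]^2\le e\beta^2\int|\nabla\phi(x+z,s)|^2\,\mu(dz).
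\]
Also $g\le1$. Put $W^*(x,s)=\max_{|x'-x|\le1}W(x',s)$. Averaging \eqref{HJ}, we get for $x\in\Lambda$ and
almost every $s$
\begin{equation}\label{HJ2}
\partial_s\Phi\le-\frac{\kappa}{4e\beta}\,g-c\beta MW^*,\qquad c=c(d)>0.
\end{equation}

\medskip\noindent
{\bf 3.} Put $\Psi=\Phi+\chi$ and $f=e^\Psi u$. For almost every $s$,
\[
\frac12\frac d{ds}\sum f^2=\sum(V+\partial_s\Psi)f^2-\kappa\,\cE(f)
+2\kappa\sum_{\{x,x'\}}\big[\cosh(\Psi(x)-\Psi(x'))-1\big]f(x)f(x'),
\]
where the last sum runs over edges. The increments of $\Psi$ are at most $1+2K$. So the square bracket is
at most $C[\Phi(x)-\Phi(x')]^2+C[\chi(x)-\chi(x')]^2$. Using $2f(x)f(x')\le f(x)^2+f(x')^2$ and
\eqref{form}, we obtain
\[
\frac12\frac d{ds}\sum f^2\le\sum_\Lambda\big[\partial_s\Phi+C_1\kappa g+C_1W^*\big]f^2,\qquad C_1=C_1(d,K)\ge1.
\]
Choose $\beta=1/(4eC_1)$ and $M=C_1/(c\beta)$. By \eqref{HJ2} the right-hand side is non-positive. Hence
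$f(0,t)\le f(0,0)$, that is,
\[
\log u(0,t)\le\Psi(0,0)-\Psi(0,t)\le C+\beta\phi(0,0)\le C+G_t(MW).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{p:lpp}}\label{S4}

We first reduce to paths of bounded speed and then renormalize. The two steps are
Lemmas~\ref{l:speed} and \ref{l:renorm}, which are proved in Section~\ref{S4.2}.

\subsection{Proof of Proposition~\ref{p:lpp} subject to two lemmas}

\begin{lemma}\label{l:speed}
Let $\eta$ be a field with values in $[0,1]$, let $h>0$, and put $\bar v=17v(h)$. Then
\[
G_t(h\eta)\le h\sup_\gamma\int_0^t\big[\eta(\bar v\gamma(s),s)-|\dot\gamma(s)|^2\big]\,ds,
\]
where the supremum is over the $1$-Lipschitz paths with $\gamma(0)=0$.
\end{lemma}

Let $V\colon\R^d\times\R\to[0,1]$ be a measurable random field that is continuous in space. For
$I=[s_0,s_0+r]$ and $x,b\in\R^d$, define
\[
F_I(x,b)=\sup_\gamma\Big\{\frac1r\int_I\big[V(\gamma(s),s)-|\dot\gamma(s)-b|^2\big]\,ds-\frac{|\gamma(s_0)-x|^2}{r^2}\Big\},
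\]
where the supremum is over all $1$-Lipschitz paths on $I$. Then $F_I\le1$. For $z\ge0$, the event
$\{F_I(x,b)>z\}$ is determined by $V$ on $B(x,2r)\times I$, where $B(x,2r)$ is the Euclidean ball.

\begin{lemma}\label{l:renorm}
Let $p'>p$ and $T,\delta>0$. Suppose that:
\begin{itemize}
\item[\rm(i)] $\PP\big(V(\cdot,s)\not\equiv0\text{ on }B(x,2T)\big)\le\delta$ for all $x$ and $s$;
\item[\rm(ii)] if $r\ge T$ and $I,I'$ are intervals of length $r$ at distance at least $r$, then any two
events determined by $V$ on $B(x,2r)\times I$ and on $B(x',2r)\times I'$ have covariance at most
$\delta T/r$.
\end{itemize}
Then there are $\ell\ge2$ and $C$, depending only on $d$ and $p'$, such that
$\E F_{[0,\ell^nT]}(0,0)\le C\delta^{1/p'}$ for all $n\in\N_0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:lpp}]
Put $\eta=\one\{Y_j>y\}$, $v=v(h)\ge1$ and $V(z,s)=\eta(17vz,s)$. By Lemma~\ref{l:speed},
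$G_t(h\eta)\le ht\,F_{[0,t]}(0,0)$. So it suffices to check the hypotheses of Lemma~\ref{l:renorm} with
$4T$ in place of $T$ and with
\[
\delta=Cv^d\big[(T/L_j)^d\pi_j(y)+T^{-a}\big].
\]
At a fixed time, $\eta$ is constant on spatial cubes of side $L_j\le vT$. At most $C(vT/L_j)^d$ of these
cubes influence $V$ on a ball of radius $8T$, which gives (i).

Next let $r\ge4T$. Since $\tau_j\le r/4$, the two events in (ii) are determined by $\xi$ on two sets at
distance at least $r/2\ge1$. Each set is covered by $Cv^d$ cubes of side $r/2$. By \eqref{mix} the
covariance is at most $Cv^dr^{-a}\le Cv^dT^{-a}(T/r)$, which gives (ii).
\end{proof}

\subsection{Proof of Lemmas~\ref{l:speed}--\ref{l:renorm}}\label{S4.2}

\begin{proof}[Proof of Lemma~\ref{l:speed}]
We use Lipschitz truncation, as in \cite{AF}. Write a path in \eqref{G} as $\bar v\gamma$, and put
$S=\int_0^t\min\{|\dot\gamma|^2,|\dot\gamma|\}$. Since $\bar v^2/\kappa\ge17h$ and $\bar v\ge17h$, the
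cost $\int_0^t\cL(\bar v\dot\gamma)$ is at least $17hS$.

Let $g=|\dot\gamma|\one\{|\dot\gamma|>1/2\}$, extended by zero. Let $O$ be the open set on which the
uncentered maximal function of $g$ exceeds $1/2$. The maximal inequality gives $|O|\le4\int g\le8S$. For
$s\notin O$ and any $s'$ we have $|\gamma(s)-\gamma(s')|\le|s-s'|$. Let $\tilde\gamma$ agree with $\gamma$
on $\{0\}\cup([0,t]\setminus O)$, be affine in the gaps of this set, and be constant after its last
point. Then $\tilde\gamma$ is $1$-Lipschitz, and its derivative equals $\dot\gamma$ almost everywhere
outside $O$. Hence
\[
\int_0^t\eta(\bar v\gamma(s),s)\,ds\le\int_0^t\eta(\bar v\tilde\gamma(s),s)\,ds+8S,\qquad
\int_0^t|\dot{\tilde\gamma}|^2\le S+|O|\le9S.
\]
Adding the two inequalities gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:renorm}]
We will choose an integer $\ell\ge2$ and a constant $C_*\ge1$, both depending only on $d$ and $p'$. Put
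\[
\delta_n=6C_*2^{-n}\delta,\qquad z_n=(6C_*\delta_n)^{1/p'},\qquad g_n=z_0+\dots+z_{n-1},\quad g_0=0.
\]
We show by induction that, for all $x,b$ and all intervals $I$ of length $\ell^nT$,
\begin{equation}\label{ind}
\PP\big(F_I(x,b)>g_n+z\big)\le\delta_nz^{-p'}\qquad\forall\,z>0.
\end{equation}
This implies $\E F_I(0,0)\le g_n+C\delta_n^{1/p'}\le C\delta^{1/p'}$. For $n=0$, the variable
$F_I(x,b)^+\le1$ is at most the fraction of times $s\in I$ at which $V(\cdot,s)\not\equiv0$ on $B(x,2T)$.
So $\E[(F_I(x,b)^+)^{p'}]\le\delta$ by (i), and \eqref{ind} follows.

\medskip\noindent
{\bf 1.} Assume \eqref{ind} for $n$, and put $r=\ell^nT$. Let $I$ be the union of consecutive intervals
$I_i=[s_i,s_i+r]$, $1\le i\le\ell$. Suppose that a path $\gamma$ witnesses $F_I(x,b)>g_n+z$. Let
$x_i=\gamma(s_i)$, let $b_i$ be the mean velocity of $\gamma$ on $I_i$, and put
\[
H_i=\frac1r\int_{I_i}\big[V(\gamma(s),s)-|\dot\gamma(s)-b_i|^2\big]\,ds,\qquad
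D=\frac1\ell\sum_{i=1}^\ell|b_i-b|^2+\frac{|x_1-x|^2}{(\ell r)^2}.
\]
Since $\int_{I_i}|\dot\gamma-b|^2=\int_{I_i}|\dot\gamma-b_i|^2+r|b_i-b|^2$, we have
\[
z+D<\frac1\ell\sum_{i=1}^\ell(H_i-g_n)\le1.
\]
Choose $y\in\{z,2z,4z,\dots\}$ with $y\le z+D<2y$. Then $y<1$, and by the Cauchy-Schwarz inequality
\begin{equation}\label{balls}
|x_i-x-b(s_i-s_1)|/r\le3\ell\sqrt y,\qquad|b_i-b|\le\sqrt{2\ell y}.
\end{equation}
Thus, given $y$ and $i$, the point $(x_i/r,b_i)\in\R^{2d}$ lies in a deterministic product of two balls.
Moreover, for all $x',b'$,
\begin{equation}\label{net}
F_{I_i}(x',b')\ge H_i-|b_i-b'|^2-|x_i-x'|^2/r^2.
\end{equation}

\medskip\noindent
{\bf 2.} Call $i$ \emph{high} when $H_i-g_n>y/2$. The sum of $H_i-g_n$ over the high indices exceeds
$\ell y/2$. For fixed $y$ we distinguish two cases.

Suppose first that there are at most two high indices. Then $H_i-g_n>\ell y/4$ for some $i$. The set in
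\eqref{balls} has a deterministic $\sqrt{\ell y/8}$-net with at most $C\ell^{d/2}$ points. By \eqref{net},
$F_{I_i}>g_n+\ell y/8$ at one of these points. By \eqref{ind} and a union bound over $i$ and the net, this
case has probability at most $C_2\ell^{p-p'}\delta_ny^{-p'}$, where $C_2$ does not depend on $\ell$.

Otherwise there are high indices $i,i'$ with $|i-i'|\ge2$. Now take $\sqrt{y/4}$-nets, whose size is bounded
in terms of $\ell$ and $d$. Each of $F_{I_i}$ and $F_{I_{i'}}$ exceeds $g_n+y/4$ at a point of its net. By
\eqref{ind} and (ii), this case has probability at most $C_\ell(\delta_n^2y^{-2p'}+\delta\ell^{-n})$.

\medskip\noindent
{\bf 3.} Sum over $y$, using $1\le y^{-p'}$ in the last term. Since $\sum_yy^{-p'}\le2z^{-p'}$ and
$y\ge z$, we get
\[
\PP\big(F_I(x,b)>g_n+z\big)\le z^{-p'}\big[2C_2\ell^{p-p'}\delta_n+2C_\ell\delta_n^2z^{-p'}+2C_\ell\delta\ell^{-n}\big].
\]
Fix $\ell$ with $2C_2\ell^{p-p'}\le1/6$, and put $C_*=1\vee2C_\ell$. For $z\ge z_n$, each of the three terms
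in the bracket is at most $\delta_n/6$, so their sum is at most $\delta_{n+1}$. Applying this with $z_n+z$
in place of $z$, we obtain \eqref{ind} for $n+1$.
\end{proof}

\section{Proof of Proposition~\ref{p:tail}}\label{S5}

\begin{proof}
For $j=0$ we have $n_0(r)=1$, and the claim is Markov's inequality. Let $j\ge1$. A $j$-cell consists of
$2^{d+2}$ $(j-1)$-cells, and $n_{j-1}$ is comparable to $n_j$. So it suffices to bound $\PP(|S(B)|>y|B|)$,
where $B$ is a $(j-1)$-cell and $S(D)=\int_D\xi$. Write $L=L_{j-1}$, $\tau=\tau_{j-1}$ and $n=n_{j-1}(r)$.
By \eqref{scales}, $\tau\le L\le\kappa$. If $r\ge L$, then $n=1$ and Markov's inequality again suffices. So
let $r<L$.

\medskip\noindent
{\bf 1.} Davydov's inequality (see \cite[Chapter 1]{Rio}) states that
$|\mathrm{Cov}(U,U')|\le C\alpha^{1-2/q}\|U\|_q\|U'\|_q$, where $\alpha$ is the strong mixing coefficient
between $U$ and $U'$. Since $a(1-2/q)\ge a(1-k/q)=\nu$, it gives
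$|\E\,\xi(z)\xi(z')|\le C(1+|z-z'|)^{-\nu}$. Put
\[
\sigma^2=|B|^{-2}\int_B\int_B(1+|z-z'|)^{-\nu}\,dz\,dz'.
\]
We claim that $\tau\sigma^2\le C\kappa^{-\theta}$. As $\nu>d$, we have $\sigma^2\le CL^{-d}$. For $d\ge2$
this gives $\tau\sigma^2\le C/\kappa$. For $d=1$ and $\theta\le1/3$ it gives the claim by \eqref{scales}.
For $d=1$ and $\theta>1/3$ we have $\nu=1+3\theta>2$, so that also $\sigma^2\le C/(L\tau)$. The geometric
mean of the two bounds yields $\tau\sigma^2\le C\sqrt\tau/L=C\kappa^{-1/2}$. The claim follows in all cases,
and hence
\begin{equation}\label{var}
\sigma^2\le C\kappa^{-2\eps}y^2.
\end{equation}

\medskip\noindent
{\bf 2.} Put $\ell=\lceil\kappa^{\eps/(4d+4)}\rceil$, $N=\ell^{d+1}$, $M=(\log\kappa)^2$ and $r_i=r\ell^i$.
Let $m$ be the least integer with $r_m\ge L$. It is bounded by a constant. An \emph{$i$-piece} is a
non-empty intersection of $B$ with a cube of the grid of mesh $r_i$ anchored at the lowest corner of $B$.
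The only $m$-piece is $B$. There are at most $Cn$ pieces in total, and a $0$-piece has volume at most
$C|B|/n$.

Put $z_i=y|B|M^{i-m}$, and call an $i$-piece $D$ \emph{large} when $|S(D)|>z_i$. If $B$ is large, then either
some $0$-piece is large, or some $i$-piece with $i\ge1$ is large while none of the $(i-1)$-pieces in it is.
By Markov's inequality, a $0$-piece is large with probability at most
$CM^{mq}(ny)^{-q}\le C\kappa^\eps(ny)^{-q}$. It remains to show that the second event has probability at most
$C\kappa^\eps r^{-a}$ for each given piece $D$.

\medskip\noindent
{\bf 3.} Split the $(i-1)$-pieces in $D$ into $2^{d+1}$ classes, according to the parities of their grid
coordinates. A class $(D_l)$ has at most $N$ members, at mutual distance at least $r_{i-1}$. The variables
$U_l=S(D_l)/z_{i-1}$ are centered, and for large $\kappa$ \eqref{var} gives
\[
\sum_l\E U_l^2\le C\sigma^2|B|^2/z_0^2\le C\kappa^{-2\eps}M^{2m}\le1.
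\]
Let $U_l'$ be $U_l\one\{|U_l|\le1\}$, rounded towards zero to a multiple of $1/N$. Then
$|\E U_l'|\le\E U_l^2+1/N$, so that $|\sum_l\E U'_l|\le2$. Also $\sum_l\mathrm{Var}\,U_l'\le1$. On the event
under consideration, $|\sum_lU_l'|>2^{-d-1}M-1$ for some class. If the $U_l'$ were independent, then by
Bernstein's inequality this would have probability at most $Ce^{-cM}\le C\kappa^{-a}\le Cr^{-a}$.

Each $U_l'$ takes at most $2N+1$ values. By \eqref{mix}, the joint law of $(U_1',\dots,U_{l-1}')$ and $U_l'$
is therefore within total variation distance $(2N+1)KNr^{-a}$ of the product of the two laws. Summing over
$l$, we see that replacing the $U_l'$ by independent copies changes any probability by at most
$CN^3r^{-a}\le C\kappa^\eps r^{-a}$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{S6}

If $\theta_*(a,q)<0$, then we multiply $a$ and $q$ by a common factor larger than $1$ to reach
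$\theta_*=0$. This only shrinks $\cC(a,q)$. So it suffices to treat $0\le\theta_*\le\min\{1,d/2\}$
(Section~\ref{S6.1}), and to find a bounded field in $\cC(\infty,\infty)$ with
$\lambda_0(\kappa)-\rho\ge c\kappa^{-\min\{1,d/2\}}$ (Section~\ref{S6.2}).

\subsection{Poisson cubes}\label{S6.1}

Put $\theta=\theta_*(a,q)\in[0,1]$ and define $\nu,k$ by \eqref{nuk}. Then $\nu/a+k/q=1$, and in particular
$q>2$.

\medskip\noindent
{\bf 1.} Put $L_n=\lceil2^{n/a}\rceil$, $H_n=2^{n/q}$ and $B_n=\{-L_n,\dots,L_n\}^d\times[0,L_n)$. Choose
$n_0$ with $\sum_{n\ge n_0}2^{-n}H_n\le1/2$. Let $\Pi_n$, $n\ge n_0$, be independent Poisson processes on
$\Z^d\times\R$ with intensities $2^{-n}/|B_n|$. Define
\[
S_n=\Pi_n+B_n,\qquad\xi=\sup_{n\ge n_0}H_n\one_{S_n}.
\]
This field is stationary. It is c\`adl\`ag because a bounded set meets only finitely many of the boxes.
Since $\PP((0,0)\in S_n)\le2^{-n}$, it has $q$-tails and $\rho\le1/2$. For $q=\infty$ it takes values in
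$\{0,1\}$.

A box with $2L_n<r$ cannot meet two sets at distance $r$ or more. The expected number of boxes with
$2L_n\ge r$ that meet a given $r$-cube is at most $C\sum_{n\colon2L_n\ge r}2^{-n}$. This is $O(r^{-a})$ for
$a<\infty$, and vanishes for $a=\infty$ and $r>2$. Removing these boxes, we obtain \eqref{mix}. So
$\xi\in\cC(a,q)$.

\medskip\noindent
{\bf 2.} Let $M$ be a large constant. For large $\kappa$, let $n$ be the least integer with
$H_nL_n^2\ge M\kappa$, and write $H,L,S$ for $H_n,L_n,S_n$. Then $HL^2\asymp\kappa$ and
$HL\ge\sqrt\kappa$, and
\begin{equation}\label{balance}
2^{-n}H^{d+1}\kappa^{\nu/2}\asymp2^{-n}H^kL^\nu\asymp1.
\end{equation}
Let $\rho'$ be the mean of the field built without $\Pi_n$. Then $\rho-2^{-n}H\le\rho'\le1/2$, and
$\E(\xi\mid\Pi_n)\ge\rho'+\frac12H\one_S$. By \eqref{balance},
$2^{-n}H\le C\kappa^{-\nu/2}=o(\kappa^{-\theta})$. Since $V\mapsto\log Z_t(V)$ is convex, \eqref{lyap} and
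Jensen's inequality give
\begin{equation}\label{jensen}
\lambda_0(\kappa)\ge\rho-o(\kappa^{-\theta})+\frac1t\,\E\log Z_t\big(\tfrac12H\one_S\big)\qquad\forall\,t>0.
\end{equation}

\medskip\noindent
{\bf 3.} Put $T=HL\kappa^\theta\ge L$, $t=4T$ and $R=M^{-1/2}HL\kappa^{(1+\theta)/2}\le\kappa T$. The expected
number of points $(x,s)\in\Pi_n$ with $|x|\le R$ and $s\in[T,2T]$ is of order
\[
2^{-n}L^{-d-1}R^dT\asymp2^{-n}H^{d+1}\kappa^{\nu/2}\asymp1.
\]
So such a point exists with probability at least $c>0$. In that case, force the walk to be at $x$ at times
$s$ and $s+L$, and to stay within supremum distance $L$ of $x$ in between.

We use two standard estimates. First, $P_0(X(s)=x)\ge c(\kappa s)^{-d/2}e^{-C|x|^2/(\kappa s)}$ when
$\kappa s\ge1\vee|x|$ (see \cite{De}). Second, by the Dirichlet eigenfunction expansion, the walk stays in
$\{-L,\dots,L\}^d$ for a time $L$ and ends at $0$ with probability at least $(L+1)^{-d}e^{-C\kappa/L}$. Both
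$R^2/(\kappa T)$ and $\kappa/L$ are at most $HL/M$. So, with $C=C(d)$ and for $M$ and then $\kappa$ large,
\[
\log Z_t\big(\tfrac12H\one_S\big)\ge\tfrac12HL-CHL/M-O(\log\kappa)\ge\tfrac14HL.
\]
If there is no such point, then the left-hand side is at least $\log P_0(X(t)=0)=-O(\log\kappa)$. Hence the
last term in \eqref{jensen} is at least $cHL/T=c\kappa^{-\theta}$. \qed

\subsection{Independent spin-flips}\label{S6.2}

Let the processes $\xi(x,\cdot)$ be independent and uniform on $\{-1,1\}$, each resampled at rate $1$. Then
$\rho=0$, and $\xi\in\cC(\infty,\infty)$ by Example~\ref{ex}(e2).

\medskip\noindent
{\bf 1.} Fix $\tau\in(0,1]$. Put $A=\int_0^\tau\xi(X(s),s)\,ds$ and
$g(x)=\E\log E_0(e^A\mid X(\tau)=x)\ge0$. Condition the walk on its positions at the multiples of $\tau$.
Jensen's inequality and the exchangeability of the increments of a bridge give
\[
\E\log Z_{n\tau}(\xi)\ge\log P_0(X(n\tau)=0)+n\,E_0\big(g(X(\tau))\mid X(n\tau)=0\big).
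\]
Letting $n\to\infty$, and using the local limit theorem and Fatou's lemma, we get
$\lambda_0(\kappa)\ge\tau^{-1}E_0\,g(X(\tau))$.

For any variable with $|A|\le1$ we have $\log Ee^A\ge EA+c\,\mathrm{Var}A$. Let $X'$ be a conditionally
independent copy of $X$ on $[0,\tau]$ given $X(\tau)$, and let $A'$ be the corresponding integral. Let $l,l'$
be the local times of $X,X'$ up to time $\tau$. The contributions of different sites to $A-A'$ are
independent and centered under $\PP$. A site is not resampled during $[0,\tau]$ with probability at least
$1/e$. So $\E(A-A')^2\ge e^{-1}\|l-l'\|_2^2$, and therefore
\begin{equation}\label{loc}
\lambda_0(\kappa)\ge\frac c\tau\,E_0\|l-l'\|_2^2.
\end{equation}

\medskip\noindent
{\bf 2.} For $\tau=1/\kappa$, time scaling shows that the expectation in \eqref{loc} is a positive multiple
of $\kappa^{-2}$. So $\lambda_0(\kappa)\ge c/\kappa$ in every dimension.

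For $d=1$ take $\tau=1$. Put $U=\int_0^1(X-X')\,ds=\sum_xx\,[l(x)-l'(x)]$, and let $R$ be the maximum of
$|X|$ and $|X'|$ on $[0,1]$. Since $E_0(X(s)\mid X(1))=sX(1)$, we have
$E_0U^2=4\kappa\int_0^1(\frac12-s)^2ds=\kappa/3$. On the other hand, $|U|\le2R$ and
$|U|\le CR^{3/2}\|l-l'\|_2$, while $E_0R^5\le C\kappa^{5/2}$ by Doob's inequality. The Cauchy-Schwarz
inequality gives $\kappa^2\le C\kappa^{5/2}E_0\|l-l'\|_2^2$. So $\lambda_0(\kappa)\ge c\kappa^{-1/2}$ by
\eqref{loc}. \qed

\section{Proof of Theorem~\ref{th:block}}\label{S7}

We combine Lemmas~\ref{l:poincare}, \ref{l:weight} and \ref{l:speed} with a count of bad blocks. The count
follows the scheme of \cite{KS} and \cite[Section 5]{EdHM15}.

\subsection{Proof of Theorem~\ref{th:block} subject to a further lemma}

\begin{lemma}\label{l:count}
Consider a labeling that satisfies {\rm(b2)} and {\rm(b3)}. Let $\eta$ be a time-stationary $\{0,1\}$-valued
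field that vanishes on good $R$-blocks. Then, with $C$ depending only on $d$, $A$ and $K$,
\[
\Gamma(h\eta)\le Ch\,v(h)^{d/(d+1)}A^{-4dR}\qquad\forall\,h\ge1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:block}]
Fix $\delta>\rho$, a labeling for $\xi$ at level $\delta$, and a labeling for $\xi^+$. Put $V=\xi-\delta$.
For large $\kappa$, choose a block side $L\asymp\kappa^{1/(4d+3)}$ of the first labeling, and put $H=L^d$.
Let $\eta(x,s)$ be the indicator that $\sum_QV(\cdot,s)>0$, where $Q\ni x$ is the spatial grid cube of side
$L$.

If $\eta=0$ on $Q$, then we can raise $V\wedge H$ on $Q$ to a function $U\le H$ with sum zero. It satisfies
$|U|\le HL^d=L^{2d}$, so the minimum in Lemma~\ref{l:poincare} is at most $L^{4d+2}/\kappa\le C/L$. If
$\eta=1$ on $Q$, then we simply use $V\wedge H\le H$. Put
\[
W_0=H\eta,\qquad W_i=2^{i-1}H\,\one\{V>2^{i-1}H\},\quad i\ge1.
\]
Then $(V-H)^+\le\sum_{i\ge1}W_i$. So Lemma~\ref{l:weight} applies to $V-C/L$, with $\chi=0$ and
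$W=\sum_{i\ge0}W_i$. Together with \eqref{convex} it gives
\begin{equation}\label{blockbound}
\lambda_0(\kappa)\le\delta+C/L+\sup_{i\ge0}\Gamma\big(C(i+1)^2W_i\big).
\end{equation}

Each $W_i$ is $h$ times an indicator, where $h=H(1\vee2^{i-1})$. By (b1), this indicator vanishes on the good
blocks of some side comparable to $h^{1/d}$. Here we use the first labeling for $i=0$ and the second for
$i\ge1$. Since $\kappa\le Ch^{4+3/d}$, we have $v(h)^{d/(d+1)}\le Ch^{(5d+3)/(2d+2)}\le Ch^{5/2}$.
Lemma~\ref{l:count} therefore gives
\[
\Gamma\big(C(i+1)^2W_i\big)\le C(i+1)^4h^{1+5/2-4}\le CH^{-1/2}.
\]
By \eqref{blockbound}, $\limsup_{\kappa\to\infty}\lambda_0(\kappa)\le\delta$. As $\delta>\rho$ is arbitrary,
\eqref{limit} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{l:count}}

\begin{proof}
Put $\bar v=17v(h)$ and $t=A^M$. Say that a path \emph{touches} a block when, at some time in the block, it is
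within distance $1$ of it. By Lemma~\ref{l:speed}, $G_t(h\eta)/h$ is at most the maximal time for which a
$\bar v$-Lipschitz path from the origin touches bad $R$-blocks during $[0,t)$.

Such paths can touch at most $C\bar v^d$ $M$-blocks. By (b2), all of these are good with probability tending
to $1$ as $M\to\infty$, so the opposite event contributes $o(t)$ to $\E G_t(h\eta)$. Call an $(R'+1)$-block
\emph{marked} when it is good and contains a bad $R'$-block. A bad $R$-block inside a good $M$-block lies in a
marked $(R'+1)$-block with $R\le R'<M$.

Fix $R'$ and a congruence class modulo $K$. The $(R'+1)$-blocks cut $[0,t)$ into $m=t/A^{R'+1}$ slabs. Let $N$
be the maximal number of slabs in which one path touches a marked block of this class. Given slabs
$1\le k_1<\dots<k_n\le m$, and with $k_0=0$, the number of sequences of blocks, one in each slab, that a path
can touch is at most
\[
\prod_{i=1}^n\big[C\bar v(k_i-k_{i-1})\big]^d\le(C\bar vm/n)^{dn}.
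\]
There are at most $(em/n)^n$ choices of slabs. So (b3) gives
\[
\PP(N\ge n)\le(n_*/n)^{(d+1)n},\qquad n_*=Cm\,\bar v^{d/(d+1)}A^{-4dR'}.
\]
Hence $\E N\le\sum_{n\ge1}\min\{1,(n_*/n)^2\}\le2n_*$. The corresponding fraction of time is at most $N/m$.
Summing over the classes and over $R'\ge R$, and letting $M\to\infty$, we obtain the claim.
\end{proof}

\end{document}
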